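# Universal Online Contention Resolution with Few Preselected Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

An online contention resolution scheme (OCRS) for matroids is $(\alpha,\beta)$-universal if it is $\beta$-balanced for every prior, however correlated, that admits an $\alpha$-balanced offline scheme. When the scheme may choose the arrival order in advance, Zhao (2025) obtained $\beta=\alpha^2/2$ with one fixed order, and $\beta=(1-\varepsilon)\alpha$ with a mixture of polynomially many orders found by the ellipsoid method. We strengthen both results with one theorem. For every $k$, a uniform choice among $k$ orders, followed by independent subsampling and greedy selection, achieves $\beta=\frac{k}{k+1}\alpha$. Thus one order gives $\alpha/2$, and fewer than $1/\varepsilon$ orders give $(1-\varepsilon)\alpha$, whatever the size of the matroid. The scheme is computed from samples by a combinatorial polynomial-time algorithm. For schemes of this form, the factor $\frac{k}{k+1}$ is optimal for every $k$, and the exact guarantee for one order is $1-\sqrt{1-\alpha}$. Even with an arbitrary selection rule, $\Omega(1/\varepsilon)$ orders are necessary.

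## 1 Introduction

In contention resolution (Chekuri et al., 2014), a random set $A\subseteq[n]$ of *active* elements is drawn from a prior $\mathcal D$, and we must select a subset of $A$ that is independent in a matroid $\mathcal M$. A contention resolution scheme (CRS) is *$\alpha$-balanced* if every element, conditioned on being active, is selected with probability at least $\alpha$. A prior that admits such a scheme is called *$\alpha$-uncontentious*.

An online CRS, or OCRS (Feldman et al., 2021), learns which elements are active one at a time and cannot revise its decisions. For product priors whose marginals lie in the matroid polytope, balance $1/2$ is achievable in any known fixed order (Lee and Singla, 2018). Dughmi (2020) began the study of *universal* OCRSs, which must handle correlated priors: an $(\alpha,\beta)$-universal OCRS is $\beta$-balanced for every $\alpha$-uncontentious prior.

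For universal OCRSs the arrival order is decisive. No constant guarantee is possible in worst-case order (Dughmi, 2020, Theorem 5.7). In uniformly random order, the problem is equivalent to the matroid secretary problem (Dughmi, 2020, 2022). That problem was recently solved by Singla (2026), and the optimal ratio $\mathrm e$ was obtained by Huang (2026); see also the merged paper of Abdi et al. (2026). Through Dughmi's reduction, this gives $\beta=\alpha/\mathrm e$ in random order.

Zhao (2025) studied the *preselected-order* model, in which the OCRS chooses the order before any element arrives, and proved two kinds of guarantee. With one fixed order, subsampling followed by greedy selection achieves $\beta=\alpha^2/2$. With an order drawn from a distribution computed by linear programming, greedy selection achieves $\beta=(1-\varepsilon)\alpha$. The bound on the support of that distribution is polynomial in $n$, and passing to a basic solution reduces it to $n+1$. Appendix D of that paper leaves open whether the fixed-order schemes can be strengthened to $\beta=\Omega(\alpha)$, and suggests element-dependent subsampling rates. To our knowledge, neither guarantee has been improved since.

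In this work we show that one order suffices for a linear guarantee, and that a constant number of orders suffices for a nearly optimal one.

### 1.1 Overview of our universal OCRSs

A *$k$-order scheme* stores $k$ orders, and for each order a subsampling rate for every element. It picks one of the orders at random, keeps each element independently with the corresponding rate, and runs the greedy algorithm on the kept active elements. Our main result is the following.

**Theorem 1.1 (Informal restatement of Theorem 4.2).** *For every integer $k\ge1$ and every $\alpha\in(0,1]$, there is a computationally efficient $(\alpha,\frac{k}{k+1}\alpha)$-universal OCRS with preselected order that runs a $k$-order scheme. The order is chosen uniformly among the $k$, and each element has rate $1$ in all but at most one of them.*

Taking $k=1$ answers Zhao's question. Taking $k=\lceil1/\varepsilon\rceil-1$ gives the guarantee $(1-\varepsilon)\alpha$ without linear programming, and with a number of orders that does not depend on $n$, $\alpha$ or the prior.

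| Scheme | Number of orders | Guarantee $\beta$ |
|---|---|---|
| Zhao (2025), independent subsampling | $1$ | $\alpha^2/4$ |
| Zhao (2025), correlated subsampling | $1$ | $\alpha^2/2$ |
| **This work**, independent subsampling | $1$ | $\alpha/2$ |
| Zhao (2025), linear programming | $n+1$ | $(1-\varepsilon)\alpha$ |
| **This work** | $\lceil1/\varepsilon\rceil-1$ | $(1-\varepsilon)\alpha$ |

Our algorithm maintains $k$ lists in which the elements are ranked by integer levels. An element that is selected too rarely promotes itself in one list. The promotion is gradual: the element takes its new level with a probability that grows slowly from $0$ to $1$, and otherwise stays at its old level. An element that has moved therefore never receives much more than its target. Since the prior is uncontentious, this prevents any set of elements from pulling away from the rest in all lists at once. At the end, each element is split between two levels in at most one list, and it keeps the better of the two. This last step produces the subsampling rates.

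To make the last step cheap, we allow a promotion only in a list where the element is below its target. The main difficulty is that an element might then run ahead in some lists while staying behind in others. Our main structural lemma (Lemma 3.2) rules this out.

The idea of placing an element at two positions of one order, in place of mixing many orders, appears in information theory as *rate splitting* (Rimoldi and Urbanke, 1996; Grant et al., 2001). Rising levels and termination by a gap argument are familiar from auction and push–relabel algorithms (Bertsekas, 1988; Goldberg and Tarjan, 1988). Small families of arrival orders have been studied for the secretary problem (Kesselheim et al., 2015). Ma et al. (2025) study contention resolution for product priors when the order is either a given one or its reverse.

### 1.2 Limits of few orders

Our analysis is exact for $k$-order schemes over a wide range of parameters.

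**Theorem 1.2 (Restatement of Theorem 3.5 and Proposition 5.2).** *Let $\alpha,\beta\in(0,1]$, and suppose that $k=1$ or $\beta\le\frac12$. Every $\alpha$-uncontentious instance has a $\beta$-balanced $k$-order scheme if and only if*
$$\alpha\ge\beta+\frac{\beta(1-\beta)}{k}.$$
*In particular, the best guarantee of a $1$-order scheme is $1-\sqrt{1-\alpha}$. For no $k$ can the factor $\frac{k}{k+1}$ be replaced by a larger constant.*

A general OCRS may correlate its coins and use everything it has observed. This cannot reduce the required number of orders by more than a constant factor.

**Theorem 1.3 (Restatement of Proposition 5.3).** *For every $k$ there is an $\alpha$-uncontentious instance of rank one, with $\alpha>\frac12$, on which every OCRS whose order takes at most $k$ values is at most $(1-\frac{1}{6k+3})\alpha$-balanced.*

Hence $\Theta(1/\varepsilon)$ orders are necessary and sufficient for the guarantee $(1-\varepsilon)\alpha$. We do not determine the exact factor for arbitrary selection rules, which lies between $1-\frac1{k+1}$ and $1-\frac1{6k+3}$.

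## 2 Preliminaries

### 2.1 Matroids

We identify a matroid with its family $\mathcal M\subseteq2^{[n]}$ of independent sets, and write $\operatorname{rank}$ and $\operatorname{span}$ for its rank function and closure operator. The *greedy algorithm* scans a set in a given order and takes every element that keeps its solution independent.

We use two standard facts. First, $\operatorname{span}$ is monotone under inclusion. Second, the greedy solution is always a basis of the elements scanned so far. In particular, an element is taken exactly when the elements scanned before it do not span it.

### 2.2 Contention resolution schemes

An *instance* is a pair $(\mathcal M,\mathcal D)$, where $\mathcal D$ is a distribution over sets $A\subseteq[n]$. We write $x_i:=\Pr[i\in A]$ and $p_{\min}:=\min_ix_i$, and we assume $p_{\min}>0$. A CRS is a randomized map from $A$ to an independent set $X\subseteq A$. It is *$\beta$-balanced* if $\Pr[i\in X\mid i\in A]\ge\beta$ for all $i$. The instance is *$\alpha$-uncontentious* if it has an $\alpha$-balanced CRS.

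An *OCRS with preselected order* first chooses a possibly random permutation of $[n]$, independently of $A$. The elements then arrive in this order and reveal whether they are active. Each must be selected or rejected on arrival. An algorithm of this kind is *$(\alpha,\beta)$-universal* if it is $\beta$-balanced on every $\alpha$-uncontentious instance.

For computational statements we follow Zhao (2025). The algorithm has an independence oracle for $\mathcal M$ and sample access to $\mathcal D$, and it is given $\alpha$ and $p_{\min}$ (a lower bound on $p_{\min}$ may be used in its place).

For $z\in[0,1]^n$, let $\mathcal T(z)$ be a random set, independent of $A$, that contains each element $e$ independently with probability $z_e$.

**Definition 2.1 ($k$-order scheme).** A *$k$-order scheme* consists of permutations $\pi_1,\dots,\pi_k$ of $[n]$, rate vectors $q^1,\dots,q^k\in[0,1]^n$, and a distribution over $[k]$. It draws $j$ from this distribution and runs the greedy algorithm on $A\cap\mathcal T(q^j)$ in the order $\pi_j$. The scheme is *regular* if $j$ is uniform and each element $i$ has $q^j_i<1$ for at most one $j$.

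Every $k$-order scheme is an OCRS with preselected order.

### 2.3 Other useful notions and lemmata

For $i\in[n]$ and $z\in[0,1]^n$, define
$$U_i(z):=\Pr\big[\,i\notin\operatorname{span}\big((A\cap\mathcal T(z))\setminus\{i\}\big)\ \big|\ i\in A\,\big].$$
The function $U_i$ is continuous and nonincreasing in every coordinate. The next lemma is immediate from the description of the greedy algorithm.

**Lemma 2.2.** *Suppose that a $k$-order scheme draws $j$. Conditioned on $i\in A$, it selects $i$ with probability $q^j_i\,U_i(y)$, where $y_e=q^j_e$ if $e$ precedes $i$ in $\pi_j$, and $y_e=0$ otherwise.*

We describe orders by integer *levels*. Pairs (level, element) are compared lexicographically, and larger pairs arrive first. Given independent random levels $H_1,\dots,H_n$, an element $i$ and an integer $h$, define $z(i,h)\in[0,1]^n$ by
$$z(i,h)_e:=\Pr[(H_e,e)>(h,i)]\ \text{ for }e\ne i,\qquad z(i,h)_i:=0.\tag{1}$$

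We use uncontentiousness only through the following lemma. It rests on the easy direction of the characterization by Dughmi (2020, Theorem 2.1).

**Lemma 2.3.** *Let the instance be $\alpha$-uncontentious, and let $H_1,\dots,H_n$ be independent random levels. Suppose that, with probability one, every element of $S\subseteq[n]$ precedes every element outside $S$. Then*
$$\sum_{i\in S}x_i\,\mathbb E_{H_i}\big[U_i(z(i,H_i))\big]\ \ge\ \alpha\sum_{i\in S}x_i.$$

*Proof.* Draw the levels independently of $A$, and run the greedy algorithm on $A$ in the resulting order. Given $H_i=h$, the set of predecessors of $i$ is distributed as $\mathcal T(z(i,h))$. The left-hand side is therefore the expected number of selected elements of $S$. Since $S$ arrives first, it equals $\mathbb E[\operatorname{rank}(A\cap S)]$.

If $X$ is the output of an $\alpha$-balanced CRS, then $X\cap S$ is an independent subset of $A\cap S$. Hence $\mathbb E[\operatorname{rank}(A\cap S)]\ge\mathbb E|X\cap S|\ge\alpha\sum_{i\in S}x_i$. ∎

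Our guarantees are stated in terms of the function $\psi_k:[0,1]\to\mathbb R$ given by
$$\psi_k(b):=b+\frac{\gamma_k(b)}{k},\qquad\gamma_k(b):=\begin{cases}b(1-b)&\text{if }k=1\text{ or }b\le\frac12,\\[2pt]\frac14&\text{otherwise.}\end{cases}$$
It is strictly increasing and $2$-Lipschitz, and it satisfies $\psi_k(b)\ge b$.

Finally, let $Y$ be a sum of at most $m$ independent $\{0,1\}$-valued variables, with mean $\mu$. We use Hoeffding's inequality, which bounds each of $\Pr[Y\ge\mu+t]$ and $\Pr[Y\le\mu-t]$ by $\exp(-2t^2/m)$ for $t\ge0$. We also use the Chernoff bound $\Pr[Y\le\mu/2]\le\exp(-\mu/8)$.

## 3 A universal OCRS with $k$ orders via gradual promotion

In this section we construct our schemes. So that the same analysis covers the implementation from samples, we work with approximations of the functions $U_i$.

Fix an $\alpha$-uncontentious instance, an integer $k\ge1$, a target $b\in(0,1]$, an integer $N\ge1$ and an error $\xi\ge0$ such that
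$$\psi_k(b)+\xi+\frac1N\le\alpha.\tag{2}$$
Let $G:=\{0,\frac1N,\dots,1\}^n$. We assume access to functions $\tilde U_i:G\to[0,1]$ such that
$$\tilde U_i\text{ is nonincreasing in every coordinate, and }\ |\tilde U_i(z)-U_i(z)|\le\xi\ \text{ for all }z\in G.\tag{3}$$
For the existence result, one can take $\tilde U_i=U_i$ and $\xi=0$.

### 3.1 The promotion process

The process maintains $k$ lists. Each element $i$ has the following state:

- a level $h_{ij}\in\mathbb Z_{\ge0}$ in each list $j\in[k]$;
- a counter $c_i$, the number of promotions it has completed;
- an *open list* $o_i\in[k]$, in which its current promotion takes place;
- the progress $\lambda_i\in\{0,\frac1N,\dots,1\}$ of that promotion.

The state defines random levels $H_{ij}$, independent across elements. For $j\ne o_i$, let $H_{ij}=h_{ij}$. For $j=o_i$, let $H_{ij}=c_i+1$ with probability $\lambda_i$, and $H_{ij}=h_{ij}$ otherwise. Let $z^j(i,h)\in G$ be the vector (1) for the levels $H_{1j},\dots,H_{nj}$ of list $j$. We write
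$$a_{ij}:=\tilde U_i\big(z^j(i,h_{ij})\big),\qquad a_i^-:=a_{i,o_i},\qquad a_i^+:=\tilde U_i\big(z^{o_i}(i,c_i+1)\big),\qquad R_i:=\sum_{j\ne o_i}a_{ij}.$$
Thus $a_i^-$ and $a_i^+$ estimate the chance that $i$ is not spanned at its old and at its new level in the open list. The *load* $L_i$ and the *value* $V_i$ of element $i$ are
$$L_i:=\sum_{j=1}^k\mathbb E_{H_{ij}}\big[\tilde U_i(z^j(i,H_{ij}))\big]=R_i+(1-\lambda_i)a_i^-+\lambda_ia_i^+,$$
$$V_i:=R_i+\max\{a_i^-,\ \lambda_ia_i^+\}.$$
The load is what $i$ receives while it is split between two levels. The value is what it can secure with only one of them: either the old level with rate $1$, or the new level with rate $\lambda_i$. All of these quantities refer to the current state.

> **Algorithm 1: Gradual-Promotion**
>
> 1. Set $h_{ij}\gets0$, $c_i\gets0$, $\lambda_i\gets0$ and $o_i\gets1$ for all $i$ and $j$.
> 2. While some element $i$ has $V_i<kb$, pick any such $i$ and perform a *step of $i$*:
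>    - (a) If $\lambda_i=0$, start a promotion: among the lists $j$ with $a_{ij}<b$, let $o_i$ be one with the smallest $h_{ij}$.
>    - (b) Set $\lambda_i\gets\lambda_i+\frac1N$.
>    - (c) If $\lambda_i=1$, complete the promotion: set $c_i\gets c_i+1$, then $h_{i,o_i}\gets c_i$ and $\lambda_i\gets0$.
> 3. For all $i$ and $j$, set $(\ell_{ij},q^j_i)\gets(c_i+1,\lambda_i)$ if $j=o_i$ and $\lambda_ia_i^+>a_i^-$. Otherwise set $(\ell_{ij},q^j_i)\gets(h_{ij},1)$.
> 4. Let $\pi_j$ sort the elements by decreasing $(\ell_{ij},i)$. Output the regular scheme $(\pi_j,q^j)_{j\in[k]}$.

When $\lambda_i=0$, we have $V_i=\sum_ja_{ij}$ regardless of $o_i$. Hence line (a) always finds a list with $a_{ij}<b$, and it does not change $V_i$.

We number the promotions of each element $1,2,\dots$. Two properties follow directly from the definitions.

**(P1)** The level $h_{ij}$ is the number of the last completed promotion of $i$ that used list $j$, or $0$ if there is none. In particular, levels and counters never decrease, and $h_{ij}\le H_{ij}\le c_i+1$.

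**(P2)** Lines (a) and (c) do not change the distribution of any random level, so they change no load. In a step of $i$, line (b) raises $H_{i,o_i}$ stochastically. By (3), a step of $i$ therefore increases neither $a_{ej}$ nor $L_e$ for any $e\ne i$ and any $j$. For each fixed $h$ and $j$, it leaves the vector $z^j(i,h)$ unchanged.

We first show that an element that has moved is never served far above its target.

**Lemma 3.1.** *From the first step of element $i$ onward, $L_i<k\psi_k(b)+\frac1N$.*

*Proof.* By (P2), $L_i$ can increase only in line (b) of a step of $i$, where it changes by $(a_i^+-a_i^-)/N\le1/N$. It therefore suffices to show that $L_i<k\psi_k(b)$ just before each such line.

At that moment $V_i<kb$. Moreover $a_i^-<b$, because this held when the current promotion started and $a_i^-$ has not increased since, by (P2). Let $w:=\lambda_ia_i^+$ and $u:=\max\{a_i^-,w\}$, so that $V_i=R_i+u$. Then
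$$\begin{aligned}L_i&=R_i+(1-\lambda_i)a_i^-+w\\&\le R_i+a_i^-+w(1-a_i^-)&&\text{(Since $w\le\lambda_i$)}\\&\le R_i+a_i^-+u(1-a_i^-)&&\text{(Since $w\le u$)}\\&=V_i+a_i^-(1-u).\end{aligned}$$

If $k\ge2$, then $a_i^-\le u$ and $a_i^-<b$ give $a_i^-(1-u)\le a_i^-(1-a_i^-)\le\gamma_k(b)$. Hence $L_i<kb+\gamma_k(b)=k\psi_k(b)$.

If $k=1$, then $a_i^-\le u=V_i<b$. Hence $L_i\le u+u(1-u)=\psi_1(u)<\psi_1(b)$. ∎

### 3.2 Main structural lemma

Line (a) never promotes an element in a list where it already meets its target. Nevertheless, the levels of one element in different lists stay close together.

**Lemma 3.2.** *After any number of steps, $h_{ij}>c_i-nk$ for all $i\in[n]$ and $j\in[k]$.*

*Proof.* We write $c_i(t)$ and $h_{ij}(t)$ for the values at *time $t$*, that is, after $t$ steps. Fix a list $j$.

**Step 1: behind a lagging element there is another one.** We claim that if $c_i(t)\ge h_{ij}(t)+k$, then there are an element $e$ and a time $t'<t$ with
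$$c_e(t')\ge c_i(t)-k\qquad\text{and}\qquad(h_{ej}(t'),e)<(h_{ij}(t),i).\tag{4}$$

Let $c:=c_i(t)$, and consider the $k$ promotions of $i$ numbered $c-k+1,\dots,c$. They are complete at time $t$, and their numbers exceed $h_{ij}(t)$. By (P1), none of them used list $j$. Hence $k\ge2$, and two of them used the same list $j'\ne j$.

Let $t'$ be the time just before the later of these two promotions started. By (P1),
$$h_{ij'}(t')\ \ge\ c-k+1\ >\ h_{ij}(t)=h_{ij}(t').$$
For the rest of this step, all quantities refer to time $t'$. Line (a) chose $j'$ although $i$ had a lower level in list $j$, so $a_{ij'}<b\le a_{ij}$. Since $\tilde U_i$ is nonincreasing, some element $e\ne i$ satisfies
$$z^{j'}(i,h_{ij'})_e\ >\ z^j(i,h_{ij})_e.$$

The left-hand side is positive, so $H_{ej'}\ge h_{ij'}$ with positive probability. By (P1), $c_e+1\ge h_{ij'}\ge c-k+1$, which is the first inequality in (4).

The right-hand side is less than $1$, so $(H_{ej},e)<(h_{ij},i)$ with positive probability. Since $H_{ej}\ge h_{ej}$, the second inequality in (4) follows.

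**Step 2: iterating the claim.** Suppose that the lemma fails for an element $i_0$ at a time $t_0$. Let $g:=h_{i_0j}(t_0)$, so that $c_{i_0}(t_0)\ge g+nk$. We construct elements $i_0,\dots,i_n$ and times $t_0>\dots>t_n$ such that
$$c_{i_s}(t_s)\ge g+(n-s)k\quad\text{for all }s,$$
and such that the pairs $(h_{i_sj}(t_s),i_s)$ strictly decrease with $s$. Given the construction up to some $s<n$, we have $h_{i_sj}(t_s)\le g$ and $c_{i_s}(t_s)\ge g+k$. Step 1 therefore applies and yields $i_{s+1}$ and $t_{s+1}$.

Two of these $n+1$ elements coincide, say $i_s=i_{s'}=e$ with $s<s'$. Since the pairs strictly decrease,
$$h_{ej}(t_{s'})<h_{ej}(t_s)\le g.$$
Thus $e$ completed a promotion in list $j$ between the times $t_{s'}$ and $t_s$. The number of that promotion is greater than $c_e(t_{s'})\ge g$. By (P1), $h_{ej}(t_s)>g$, a contradiction. ∎

### 3.3 Constructing our universal OCRS

Together, the two lemmata bound the length of the process.

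**Lemma 3.3.** *Under (2) and (3), no counter ever exceeds $n^2k$. Consequently, Algorithm 1 stops after fewer than $nN(n^2k+1)$ steps.*

*Proof.* Suppose that after some step a counter exceeds $n^2k$. Let $d_1\le\dots\le d_n$ be the counters in sorted order, and let $d_0:=0$. Then $d_s-d_{s-1}\ge nk+1$ for some $s\in[n]$. Let $S:=\{i:c_i\ge d_s\}$. This set is nonempty, and each of its elements has performed a step.

For all $i\in S$, $e\notin S$ and $j\in[k]$, Lemma 3.2 and (P1) give
$$H_{ij}\ \ge\ h_{ij}\ >\ d_s-nk\ \ge\ d_{s-1}+1\ \ge\ c_e+1\ \ge\ H_{ej}.$$
So $S$ precedes its complement in every list with probability one. It follows that
$$\begin{aligned}k\alpha\sum_{i\in S}x_i&\le\sum_{i\in S}x_i\sum_{j=1}^k\mathbb E_{H_{ij}}\big[U_i(z^j(i,H_{ij}))\big]&&\text{(By Lemma 2.3 for each list)}\\&\le\sum_{i\in S}x_i\,(L_i+k\xi)&&\text{(By (3))}\\&<\Big(k\psi_k(b)+\frac1N+k\xi\Big)\sum_{i\in S}x_i&&\text{(By Lemma 3.1)},\end{aligned}$$
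which contradicts (2).

Finally, at any time element $i$ has performed $N(c_i+\lambda_i)<N(n^2k+1)$ steps. ∎

It remains to check that all elements can commit to single levels simultaneously.

**Lemma 3.4.** *Under (3), the scheme output by Algorithm 1 is $(b-\xi)$-balanced.*

*Proof.* Consider the final state, and fix $i$ and $j$. In both cases of line 3, every element $e$ satisfies $q^j_e\le\Pr[H_{ej}\ge\ell_{ej}]$. If $e$ precedes $i$ in $\pi_j$, then $(\ell_{ej},e)>(\ell_{ij},i)$, and so
$$q^j_e\ \le\ \Pr[H_{ej}\ge\ell_{ej}]\ \le\ \Pr[(H_{ej},e)>(\ell_{ij},i)]\ =\ z^j(i,\ell_{ij})_e.$$
By Lemma 2.2 and the monotonicity of $U_i$, when the scheme draws $j$ it selects an active $i$ with probability at least
$$q^j_i\,U_i(z^j(i,\ell_{ij}))\ \ge\ q^j_i\,\tilde U_i(z^j(i,\ell_{ij}))-\xi.$$
By line 3, the terms $q^j_i\,\tilde U_i(z^j(i,\ell_{ij}))$ sum over $j$ to exactly $V_i$. Since the loop has ended, $V_i\ge kb$. Averaging over $j$ proves the lemma. ∎

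**Theorem 3.5.** *Let $k\ge1$ and $\alpha,\beta\in(0,1]$ satisfy $\psi_k(\beta)\le\alpha$. Then every $\alpha$-uncontentious instance has a $\beta$-balanced regular $k$-order scheme. In particular, one may take $\beta=\frac{k}{k+1}\alpha$ for every $k$, and $\beta=1-\sqrt{1-\alpha}$ for $k=1$.*

*Proof.* Take $\tilde U_i=U_i$ and $\xi=0$. For every $b\in(0,\beta)$ we have $\psi_k(b)<\alpha$, so (2) holds for large $N$. Lemmas 3.3 and 3.4 then give a $b$-balanced regular $k$-order scheme.

There are finitely many $k$-tuples of orders. For each tuple, the rates of regular schemes form a compact set, and the selection probabilities are continuous on it by Lemma 2.2. Letting $b\to\beta$ along a convergent subsequence gives a $\beta$-balanced regular scheme.

The two special cases follow from $\gamma_k(\beta)\le\beta$ and from $\psi_1(\beta)=1-(1-\beta)^2$. ∎

## 4 Implementing Algorithm 1 via Monte-Carlo sampling

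We now obtain functions satisfying (3) from samples. We draw all randomness once and reuse it in every evaluation, which makes the estimates exactly monotone.

**Lemma 4.1.** *Let $k\ge1$ and $\alpha,\beta,\eta,\delta\in(0,1]$ satisfy $\psi_k(\beta)+\eta\le\alpha$. There is an algorithm that, on any $\alpha$-uncontentious instance, outputs a regular $k$-order scheme that is $\beta$-balanced with probability at least $1-\delta$. It draws*
$$O\!\left(\frac{n\log(2/\eta)+\log(1/\delta)}{\eta^2\,p_{\min}}\right)$$
*samples. Apart from reading them, it uses $\operatorname{poly}(n,k,1/\eta,\log(1/\delta))$ time and independence queries.*

*Proof.* Set
$$\xi:=\frac\eta4,\qquad N:=\Big\lceil\frac4\eta\Big\rceil,\qquad b:=\beta+\xi,\qquad m:=\Big\lceil\frac{\ln(3n(N+1)^n/\delta)}{2\xi^2}\Big\rceil.$$
Then $b\le\alpha\le1$. Since $\psi_k$ is $2$-Lipschitz, $\psi_k(b)+\xi+\frac1N\le\psi_k(\beta)+4\xi\le\alpha$, so (2) holds.

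**The estimates.** Consider an infinite sequence of independent pairs $(A_s,\tau_s)$, where $A_s\sim\mathcal D$ and $\tau_s$ is uniform on $[N]^n$ and independent of $A_s$. Let $I_i$ be the set of the first $m$ indices $s$ with $i\in A_s$. For $z\in G$, let $\tilde U_i(z)$ be the fraction of indices $s\in I_i$ for which
$$i\notin\operatorname{span}\big(\{e\in A_s\setminus\{i\}:\ \tau_{s,e}\le Nz_e\}\big).$$
For every outcome of the samples, this function takes values in $[0,1]$ and is nonincreasing.

For fixed $i$ and $z\in G$, the estimate $\tilde U_i(z)$ is an average of $m$ independent indicators with mean $U_i(z)$. By Hoeffding's inequality and a union bound over all $i$ and $z$, condition (3) fails with probability at most $2n(N+1)^n\exp(-2m\xi^2)$.

**The number of samples.** The algorithm draws only the first $\lceil2m/p_{\min}\rceil$ sets $A_s$, and it draws $\tau_s$ only for the indices it uses. Each element lies in at least $2m$ of these sets in expectation. By the Chernoff bound, the probability that some $I_i$ is not contained in this prefix is at most $n\exp(-m/4)\le n\exp(-2m\xi^2)$. By the choice of $m$, the two failure probabilities sum to at most $\delta$.

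**Running the process.** We run Algorithm 1 with these estimates. If some $I_i$ is incomplete, or if the step bound of Lemma 3.3 is reached, we output an arbitrary regular scheme. Outside the two failure events, Lemmas 3.3 and 3.4 show that the output is $\beta$-balanced.

One evaluation of $\tilde U_i$ takes $O(nm)$ independence queries, one step takes $O(nk)$ evaluations, and there are $O(n^3kN)$ steps. This gives the claimed running time. ∎

The bound $\gamma_k(\beta)\le\beta$ leaves enough room to absorb all sampling errors, so the factor $\frac{k}{k+1}$ is achieved efficiently with no further loss.

**Theorem 4.2.** *Let $k\ge1$, $\alpha\in(0,1]$ and $0<\delta\le\frac{\alpha^2}{24k}$. There is an algorithm that, on any $\alpha$-uncontentious instance, outputs a regular $k$-order scheme that is $\frac{k}{k+1}\alpha$-balanced with probability at least $1-\delta$. Its running time, number of samples and number of independence queries are at most*
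$$\frac{\operatorname{poly}(n,k,1/\alpha,\log(1/\delta))}{p_{\min}}.$$
*Moreover, with the failure probability taken into account, running this algorithm and then its output is an $(\alpha,\frac{k}{k+1}\alpha)$-universal OCRS with preselected order.*

*Proof.* Let $\beta_0:=\frac{k}{k+1}\alpha$, so that $\beta_0\ge\alpha/2$. Both cases in the definition of $\gamma_k$ satisfy $\gamma_k(\beta_0)\le\beta_0-\beta_0^2/2$; in the second case the right-hand side is at least $3/8$. Hence
$$\psi_k(\beta_0)\ \le\ \frac{k+1}{k}\beta_0-\frac{\beta_0^2}{2k}\ \le\ \alpha-\frac{\alpha^2}{8k}.$$
Set $\eta:=\frac{\alpha^2}{24k}$ and $\beta:=\beta_0+\eta$. Then $\beta\le\alpha$ and $\psi_k(\beta)+\eta\le\psi_k(\beta_0)+3\eta\le\alpha$. Lemma 4.1 therefore gives a $\beta$-balanced scheme with probability at least $1-\delta$.

Including the failure event, every active element is selected with probability at least $(1-\delta)\beta\ge\beta-\delta\ge\beta_0$. ∎

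**Remark 4.3.** The linear dependence on $1/p_{\min}$ is unavoidable with sample access (Zhao, 2025, Example 2.7). Our algorithm needs it only to collect samples conditioned on $i\in A$. If such conditional samples can be drawn directly, its running time does not depend on $p_{\min}$.

## 5 Tight instances

In this section the orders may depend on the instance in any way, and computation is unrestricted. All of our bounds use the following family, a symmetric variant of Example 2.7 of Zhao (2025).

**Example 5.1.** Let $n\ge2$, $r\in[n]$ and $v\in[0,1)$. Let $\mathcal M$ be the uniform matroid of rank $r$ on $[n]$. With $Z:=1-v+nv$, define the prior by
$$\Pr[A=[n]]=\frac{1-v}{Z},\qquad\Pr[A=\{i\}]=\frac vZ\quad\text{for each }i\in[n].$$
Conditioned on $i\in A$, we have $A=\{i\}$ with probability $v$, and $A=[n]$ otherwise. Consider the CRS that selects a lone active element, and selects a uniformly random $r$-subset when $A=[n]$. It shows that the instance is $\big(v+(1-v)\frac rn\big)$-uncontentious.

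### 5.1 Schemes with independent subsampling

**Proposition 5.2.** *Let $k\ge1$, $\beta\in(0,1]$ and $0<\alpha<\beta+\frac{\beta(1-\beta)}{k}$. Then some $\alpha$-uncontentious instance has no $\beta$-balanced $k$-order scheme, regular or not.*

*Proof.* By continuity, there are $v\in(0,\beta)$ and a rational $\theta\in(0,v/k)$ with $v+(1-v)\theta\ge\alpha$. Take Example 5.1 with this $v$ and with $r=\theta n$, where $n$ is large and $\theta n$ is an integer. This instance is $\alpha$-uncontentious.

Fix any $k$-order scheme. Let $F_j$ be the longest prefix of $\pi_j$ with $\sum_{e\in F_j}q^j_e\le vn/k$. These $k$ sums total at most $vn$, so some element $i$ satisfies
$$\sum_{j:\ i\in F_j}q^j_i\ \le\ v.$$
We bound the probability that $i$ is selected, given that it is active and that the scheme draws $j$.

If $i\in F_j$, this probability is at most $q^j_i\le v$.

If $i\notin F_j$, the rates of the predecessors of $i$ in $\pi_j$ sum to more than $vn/k-1$. When $A=[n]$, element $i$ can be selected only if fewer than $\theta n$ of its predecessors are kept. By Hoeffding's inequality, for large $n$ this has probability at most
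$$\rho_n:=\exp\Big(-\frac{2\big((v/k-\theta)n-1\big)^2}{n}\Big).$$
So in this case the probability is at most $v+\rho_n$.

The scheme is therefore at most $(v+\rho_n)$-balanced. The quantity $\rho_n$ does not depend on the scheme and tends to $0$, so $v+\rho_n<\beta$ for large $n$. ∎

Theorem 3.5 and Proposition 5.2 give the equivalence in Theorem 1.2. For its last assertion, let $\frac{k}{k+1}<c\le1$ and $\beta=c\alpha$. Then $\beta+\frac{\beta(1-\beta)}k=c\alpha\cdot\frac{k+1-c\alpha}{k}$, which exceeds $\alpha$ for all sufficiently small $\alpha$.

### 5.2 Arbitrary selection rules

**Proposition 5.3.** *Consider Example 5.1 with $n=2k$ and $r=1$, and let $\alpha:=v+\frac{1-v}{2k}$. If an OCRS whose preselected order takes at most $k$ values is $\beta$-balanced on this instance, then*
$$\beta\ \le\ \alpha-\frac{v(1-v)}{2k(2-v)}.$$
*In particular, $v=\frac12$ gives $\beta\le(1-\frac1{6k+3})\alpha$. Moreover, for any prescribed $\alpha\in(0,1)$ and any $k\ge1/\alpha$, a suitable $v$ gives $\beta\le(1-\frac{1-\alpha}{8k})\alpha$.*

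*Proof.* Once the randomness of the OCRS is fixed, so are the first element to arrive and the decision made on it if it is active. This decision is the same whether that element is the only active one or $A=[n]$. Let $\varphi$ be the probability that the decision is a rejection, and let $X$ be the output.

We first sum the balance constraints over all $n$ elements. We have $\sum_i\Pr[i\in X\mid A=\{i\}]\le n-\varphi$, and at most one element is selected when $A=[n]$. Hence $n\beta\le v(n-\varphi)+(1-v)$, that is,
$$\alpha-\beta\ \ge\ \frac{v\varphi}{n}.\tag{5}$$

Next, at least $k$ of the $2k$ elements never arrive first. We sum the balance constraints over $k$ such elements. When $A=[n]$, at most one of them is selected, and only if the first element is rejected. Hence $k\beta\le kv+(1-v)\varphi$, that is,
$$\alpha-\beta\ \ge\ \frac{(1-v)(1-2\varphi)}{n}.\tag{6}$$

Adding $2(1-v)$ times (5) to $v$ times (6) gives $(2-v)(\alpha-\beta)\ge v(1-v)/n$, which is the claimed bound.

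For $v=\frac12$, we have $\alpha=\frac{2k+1}{4k}$ and $\alpha-\beta\ge\frac1{12k}=\frac{\alpha}{6k+3}$. For a prescribed $\alpha$ and $k\ge1/\alpha$, take $v=\frac{2k\alpha-1}{2k-1}$. Then $\frac\alpha2\le v\le\alpha$, so $\alpha-\beta\ge\frac{\alpha(1-\alpha)}{8k}$. ∎

**Remark 5.4.** Theorem 1.1 cannot be obtained by sparsifying a solution of Zhao's linear program, because those solutions mix greedy runs without subsampling. Consider Example 5.1 with $n=k+1$, $r=1$ and $\alpha=v+\frac{1-v}{k+1}$. In any mixture of $k$ such runs, some element never arrives first. Conditioned on being active, it is selected with probability exactly $v=\alpha-\frac{1-\alpha}{k}$. For $\alpha=\frac1{k+1}$ this probability is zero, whereas Theorem 1.1 still guarantees $\frac{k}{k+1}\alpha$.
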